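\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ld}{\Delta_{\Omega}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\title[A monotonicity formula for the focusing cubic NLS]{A monotonicity formula for the focusing cubic NLS outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Killip, Visan, and Zhang showed that solutions of the focusing cubic NLS outside a smooth, compact, strictly convex obstacle in $\R^3$ are global and scatter if they lie below the Euclidean ground state. We give a short proof of this theorem, with an explicit spacetime bound that depends on the data only through the product of mass and energy. The proof exhibits a bounded functional whose time derivative is at least $\|u(t)\|_4^4$. The $L^5_{t,x}$ bound then follows from one application of the Strichartz inequality. Neither concentration compactness nor a pointwise dispersive estimate is used.
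\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be the complement of a smooth, compact, strictly convex obstacle, and let $\ld$ be its Dirichlet Laplacian. This paper concerns the initial-value problem
\begin{align}\label{nls}
\begin{cases}
iu_t+\ld u=-|u|^2u,\\
u(0)=u_0\in H^1_0(\Omega).
\end{cases}
\end{align}
The associated mass and energy are
\begin{align*}
M(u):=\int_\Omega|u|^2\,dx\qtq{and}E(u):=\int_\Omega\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx.
\end{align*}
For $\mu>0$, the rescaling
\begin{align}\label{scaling}
u(t,x)\mapsto\mu\,u(\mu^2t,\mu x)
\end{align}
carries solutions on $\Omega$ to solutions on $\mu^{-1}\Omega$. It divides the mass by $\mu$ and preserves $E(u)M(u)$, $\|\nabla u\|_2\|u\|_2$, and $\|u\|_{L^5_{t,x}}$.

\begin{defn}[Solution]
By a solution to \eqref{nls} on an interval $I\ni0$ we mean a function $u\in C(I;H^1_0(\Omega))$ such that
\begin{align*}
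u(t)=e^{it\ld}u_0+i\int_0^te^{i(t-s)\ld}(|u|^2u)(s)\,ds\qtq{for all}t\in I.
\end{align*}
It is global if $I=\R$.
\end{defn}

By Sobolev embedding, every solution belongs to $L^5_{t,x}$ on compact time intervals.

Write $Q$ for the ground state, that is, the positive, radial, decaying solution of $\Delta Q-Q+Q^3=0$ in $\R^3$. In the absence of an obstacle, scattering below $Q$ is due to Holmer and Roudenko \cite{HR} for radial data and to Duyckaerts, Holmer, and Roudenko \cite{DHR} in general. Killip, Visan, and Zhang \cite{KVZ} proved that the same conditions suffice on $\Omega$. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{thm}[Global existence and scattering]\label{T:main}
Suppose that $u_0\in H^1_0(\Omega)$ obeys
\begin{align}
E(u_0)M(u_0)&<E(Q)M(Q),\label{em}\\
\|\nabla u_0\|_{L^2(\Omega)}\|u_0\|_{L^2(\Omega)}&<\|\nabla Q\|_{L^2(\R^3)}\|Q\|_{L^2(\R^3)}.\label{km}
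\end{align}
Then \eqref{nls} has a unique global solution $u$, and
\begin{align}\label{STB}
\|u\|_{L^5_{t,x}(\R\times\Omega)}\le\exp\exp\Bigl(\frac{C_\Omega}{E(Q)M(Q)-E(u_0)M(u_0)}\Bigr),
\end{align}
where $C_\Omega$ depends only on $\Omega$. Moreover, there are $u_\pm\in H^1_0(\Omega)$ such that
\begin{align*}
\lim_{t\to\pm\infty}\|u(t)-e^{it\ld}u_\pm\|_{H^1_0(\Omega)}=0.
\end{align*}
\end{thm}

The bound proved in \cite{KVZ} is an unspecified function of $M(u_0)$ and $E(u_0)$. Its authors note that a considerably more involved argument would give dependence on the product alone.

Two earlier proofs should be compared with ours. The original one \cite{KVZ} constructs a minimal counterexample by means of a profile decomposition, results on the convergence of domains, and the Euclidean theorem. The second, due to Xu, Zhao, and Zheng \cite{XZZ}, is the simplest we know of. It adapts the method of Dodson and Murphy \cite{DM1,DM2} and avoids compactness. Its Morawetz estimates have errors that grow with the length of the time interval, so they yield smallness only on average. A pigeonhole argument and a lattice decomposition of space then produce long intervals on which the solution is small. Finally, a scattering criterion is proved using the dispersive estimate of Ivanovici and Lebeau \cite{IL}. (It is remarked in \cite{XZZ} that this also leads to a double exponential bound.) Both proofs use the equivalence of Sobolev norms from \cite{KVZ:riesz}.

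We show instead that below the ground state there is a true monotonicity formula: a bounded functional $\M$ such that
\begin{align}\label{intro mono}
\M'(t)\ge\|u(t)\|_{L^4(\Omega)}^4\quad\text{at every time $t$.}
\end{align}
This gives $u\in L^4_{t,x}(\R\times\Omega)$ at once, as in the defocusing case, and none of the steps just listed is needed. Beyond textbook material, we use only the sharp Gagliardo--Nirenberg inequality \cite{Weinstein} and the Strichartz estimates for $L^2$ data \cite{Iva}. The earlier proofs use these as well.

The idea behind \eqref{intro mono} is as follows. Normalize the mass to be one. In the interaction Morawetz identity, the weight $N|x|$ produces a good term $4\pi N\|u\|_4^4$, together with a nonlinear term of the wrong sign. We add a convex weight that behaves like $\frac12|x|^2\log(R/|x|)$ for $|x|\ll R$ and grows linearly for $|x|\gg R$. Below the ground state it contributes a gain of order $\log R$, which absorbs the bad term when $R$ is large. What remains is an error $O(\|u\|_4^4)$ whose constant is \emph{independent of $N$ and $R$}, so the good term wins when $N$ is large. A second weight from the same family, centered inside the obstacle, gives the boundary term a favorable sign.

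Several ingredients come from earlier work. The weight $|x|$ was used for NLS by Lin and Strauss \cite{LS}, and the interaction functional is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. Planchon and Vega \cite{PV} brought it to exterior domains in the defocusing case and controlled the boundary term by a one-particle Morawetz estimate; \cite{XZZ} does likewise. Averaging a localized Gagliardo--Nirenberg inequality logarithmically over scales is taken from \cite{DM2}. Closest in spirit is the recent work of Su and Zhao \cite{SZ} on the focusing quintic equation in $\R^3$. They too use an explicit convex weight, reduce coercivity to an inequality for the modulus, and obtain a quartic spacetime bound. Their estimate is for the high frequencies of a minimal counterexample, and it uses compactness and a time-dependent radius. Lastly, measuring regularity through the time variable goes back to Kato \cite{Kato} and Pecher \cite{Pecher}. Liu \cite{Liu} recently used time increments, as we do, to avoid comparing Sobolev norms. What is new here is the weighted inequality of Section~\ref{S:weight} and the monotonicity formula of Section~\ref{S:mono}.

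\section{Preliminaries}

\subsection{Notation and basic inequalities}
Place the origin in the interior of the obstacle, and let $\vec n$ be the unit normal on $\partial\Omega$ that points into $\Omega$. By convexity and compactness, there is $\gamma\in(0,1]$ with
\begin{align}\label{star}
x\cdot\vec n(x)\ge\gamma|x|\qtq{for all}x\in\partial\Omega.
\end{align}
Constants denoted by $C$ or implicit in $\lesssim$ may depend on $\gamma$ and on the Strichartz constants in Theorem~\ref{T:Str}. None of these changes when $\Omega$ is dilated. Any further dependence is shown by subscripts. Repeated indices are summed, and $\|\cdot\|_r$ is the norm of $L^r_x$.

Functions on $\Omega$ are extended by zero to $\R^3$. For $f\in H^1(\R^3)$ we have the Sobolev inequality $\|f\|_6\lesssim\|\nabla f\|_2$ and the Hardy inequality $\||x|^{-1}f\|_2\le2\|\nabla f\|_2$. Put
\begin{align*}
\kappa:=\|\nabla Q\|_2\|Q\|_2.
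\end{align*}
The Pohozaev identities $\|Q\|_2^2=\frac13\|\nabla Q\|_2^2=\frac14\|Q\|_4^4$ give $E(Q)M(Q)=\kappa^2/6$, and the sharp Gagliardo--Nirenberg inequality \cite{Weinstein} takes the form
\begin{align}\label{GN}
\|f\|_4^4\le\tfrac{4}{3\kappa}\|f\|_2\|\nabla f\|_2^3.
\end{align}

For $h>0$ let $T_h:=e^{ih\ld}-1$. Since $\int_0^\infty|e^{-ih\lambda}-1|^2h^{-2}\,dh=\pi\lambda$ for $\lambda\ge0$, the spectral theorem gives
\begin{align}\label{H1 by increments}
\int_0^\infty\|T_hg\|_2^2\,\frac{dh}{h^2}=\pi\|\nabla g\|_2^2\qtq{for}g\in H^1_0(\Omega).
\end{align}
The integral is infinite for all other $g\in L^2(\Omega)$.

\subsection{Strichartz estimates, regular solutions, and the virial identity}
Call $(q,r)$ admissible if $2<q\le\infty$ and $\frac2q+\frac3r=\frac32$.

\begin{thm}[Strichartz estimates, \cite{Iva}]\label{T:Str}
If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible, then, uniformly over intervals $I\ni0$,
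\begin{align*}
\Bigl\|e^{it\ld}g+\int_0^te^{i(t-s)\ld}F(s)\,ds\Bigr\|_{L^q_tL^r_x(I\times\Omega)}\lesssim\|g\|_2+\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x(I\times\Omega)}.
\end{align*}
\end{thm}

The case $F=0$ is \cite[Theorem~1.7]{Iva}. The general case follows by duality and the Christ--Kiselev lemma \cite{CK}.

\begin{lem}[Stability in $L^2$]\label{L:stab}
Let $u$ and $\tilde u$ be solutions on $I$ whose norms in $L^\infty_tH^1_0$ and $L^5_{t,x}$ are at most $A$. Then
\begin{align}\label{lip}
\sup_{t\in I}\|u(t)-\tilde u(t)\|_2\lesssim_A\|u(0)-\tilde u(0)\|_2.
\end{align}
In particular, solutions are unique. Moreover, if $h>0$ and $h,t,t+h\in I$, then
\begin{align}\label{incr}
\|T_hu(t)\|_2\lesssim_A\|T_hu(0)\|_2+h.
\end{align}
\end{lem}

\begin{proof}
On a compact interval containing $t_0$, Strichartz and H\"older give
\begin{align*}
\|u-\tilde u\|_{L^\infty_tL^2_x\cap L^{10/3}_{t,x}}\lesssim\|u(t_0)-\tilde u(t_0)\|_2+\bigl(\|u\|_{L^5_{t,x}}^2+\|\tilde u\|_{L^5_{t,x}}^2\bigr)\|u-\tilde u\|_{L^{10/3}_{t,x}}.
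\end{align*}
Dividing $I$ into $O_A(1)$ intervals on which the last term can be absorbed, we get \eqref{lip}. For \eqref{incr}, apply \eqref{lip} to $u$ and $u(\cdot+h)$, and use the following consequence of Duhamel's formula at the times $t$ and $0$:
\[
\bigl\|u(t+h)-u(t)-T_hu(t)\bigr\|_2\le\int_t^{t+h}\|u(s)\|_6^3\,ds\lesssim_Ah.\qedhere
\]
\end{proof}

By elliptic regularity, the domain of $\ld$ is $\D:=H^2(\Omega)\cap H^1_0(\Omega)$, and its graph norm is equivalent to the $H^2$ norm. Extended by zero, elements of $\D$ belong to $H^1(\R^3)\cap W^{1,6}(\R^3)$, a space of bounded continuous functions. We call a solution \emph{regular} if it lies in $C(I;\D)\cap C^1(I;L^2)$.

\begin{lem}[Regular solutions]\label{L:reg}
Each $u_0\in\D$ gives rise to a regular solution on a maximal open interval $I$. It conserves mass and energy. If it is bounded in $H^1_0(\Omega)$, then $I=\R$.
\end{lem}

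\begin{proof}
As $H^2(\Omega)$ is an algebra, $u\mapsto|u|^2u$ is Lipschitz on bounded subsets of $\D$. Picard iteration therefore gives a maximal regular solution, whose $\D$ norm is unbounded near any finite endpoint of $I$. Pairing the equation with $u$ and with $u_t$ gives the conservation laws.

Suppose $u$ is bounded in $H^1_0(\Omega)$, and let $J\ni0$ be a bounded open subinterval of $I$. Then $u\in L^5_{t,x}(J\times\Omega)$ by Sobolev embedding. Dividing \eqref{incr} by $h$ and letting $h\to0$ shows that $\|\ld u(t)\|_2$ is bounded on $J$. Hence $I$ has no finite endpoint.
\end{proof}

For a regular solution, set $\rho:=|u|^2$ and $p:=\Im(\bar u\nabla u)$. As $p$ vanishes on $\partial\Omega$, the local conservation of mass
\begin{align}\label{cont}
\partial_t\rho=-2\nabla\cdot p
\end{align}
holds on all of $\R^3$. Let $v:=p/\rho$ where $u\ne0$, and $v:=0$ elsewhere. We have $\frac{\bar u}{|u|}\nabla u=\nabla|u|+i|u|v$ where $u\neq0$, while $\nabla u=\nabla|u|=0$ almost everywhere on $\{u=0\}$. Thus, almost everywhere,
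\begin{align}\label{polar}
p=\rho v\qtq{and}\Re(\partial_j\bar u\,\partial_ku)=\partial_j|u|\,\partial_k|u|+\rho\,v_jv_k.
\end{align}
For real functions $\phi$ and $f$ we define
\begin{align*}
V_\phi(f):=\int2\,\partial_{jk}\phi\,\partial_jf\,\partial_kf+f\,\nabla f\cdot\nabla\Delta\phi-\tfrac12f^4\Delta\phi\,dx.
\end{align*}

\begin{lem}[Virial identity]\label{L:virial}
Let $u$ be a regular solution, and let $\phi=\phi(x)$ be real with $\nabla\phi\in W^{2,\infty}(\Omega)$. Then
\begin{align*}
\partial_t\int_\Omega\nabla\phi\cdot p\,dx=V_\phi(|u|)+2\int_\Omega\partial_{jk}\phi\,\rho\,v_jv_k\,dx+\int_{\partial\Omega}|\nabla u|^2\,\nabla\phi\cdot\vec n\,dS.
\end{align*}
\end{lem}

\begin{proof}
The operator $B:=-i(\nabla\phi\cdot\nabla+\frac12\Delta\phi)$ maps $H^1_0$ boundedly to $L^2$ and is symmetric, and $\int\nabla\phi\cdot p=\langle u,Bu\rangle$. So the derivative exists and equals
\begin{align*}
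2\Re\langle u_t,Bu\rangle=-\Re\int_\Omega(\Delta\bar u+|u|^2\bar u)(2\nabla\phi\cdot\nabla u+u\,\Delta\phi)\,dx.
\end{align*}
On $\partial\Omega$ we have $u=0$, so $\nabla u$ is parallel to $\vec n$ there. Integration by parts gives
\begin{align*}
-2\Re\int_\Omega\Delta\bar u\,\nabla\phi\cdot\nabla u&=\int_\Omega\bigl[2\,\partial_{jk}\phi\Re(\partial_j\bar u\,\partial_ku)-|\nabla u|^2\Delta\phi\bigr]+\int_{\partial\Omega}|\nabla u|^2\,\nabla\phi\cdot\vec n,\\
-\Re\int_\Omega u\,\Delta\bar u\,\Delta\phi&=\int_\Omega\bigl[|\nabla u|^2\Delta\phi+|u|\,\nabla|u|\cdot\nabla\Delta\phi\bigr].
\end{align*}
The nonlinear terms contribute $-\int[\frac12\nabla\phi\cdot\nabla|u|^4+|u|^4\Delta\phi]=-\frac12\int|u|^4\Delta\phi$. Now add these and use \eqref{polar}.
\end{proof}

\subsection{Coercivity of the energy}
The following trapping argument is standard; see \cite{HR}.

\begin{lem}\label{L:trap}
Let $\delta>0$, and let $u$ be a regular solution on $I$ whose initial data obey \eqref{km} and $E(u_0)M(u_0)\le(1-3\delta^2)E(Q)M(Q)$. Then
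\begin{align*}
\|\nabla u(t)\|_2\|u(t)\|_2\le(1-\delta)\kappa\qtq{for all}t\in I.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{GN}, every $g\in H^1_0(\Omega)$ satisfies
\begin{align}\label{cubic}
\frac{E(g)M(g)}{E(Q)M(Q)}\ge3y^2-2y^3=1-(1-y)^2(1+2y),\qquad y:=\frac{\|\nabla g\|_2\|g\|_2}{\kappa}.
\end{align}
Taking $g=u(t)$, we get $(1-y(t))^2(1+2y(t))\ge3\delta^2$. As $y(t)$ is continuous and $y(0)<1$, this forces $y(t)<1$ throughout $I$, and then $1-y(t)\ge\delta$.
\end{proof}

\section{A coercive Morawetz weight}\label{S:weight}

This section contains the main estimate, which does not involve time. The essential feature of \eqref{key} is that its last term does not depend on $N$.

\begin{prop}\label{P:weight}
Let $0<\delta<1$ and $N\ge1$. There is a radial convex function $a=a_N$ on $\R^3$, of class $C^3$ away from the origin, such that
\begin{align}\label{a bounds}
N\le\partial_ra\le e^{CN/\delta},\qquad|x||\nabla^2a|+|x|^2|\nabla^3a|\lesssim_{N,\delta}1,
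\end{align}
and
\begin{align}\label{key}
V_a(f)\ge4\pi Nf(0)^2-\tfrac{15}{\delta}\|f\|_4^4
\end{align}
for all real $f\in H^1(\R^3)\cap W^{1,6}(\R^3)$ with $\|f\|_2\le1$ and $\|\nabla f\|_2\le(1-\delta)\kappa$.
\end{prop}

\begin{proof}
Let $R:=Ne^{(8+C_0N)/\delta}$, where $C_0$ is the absolute constant in \eqref{near} below. Write $r=|x|$ and $L:=\log_+(R/r)$.

\smallskip
\textbf{Step 1:} The weight. Define $a$ by $a(0)=0$ and
\begin{align*}
\partial_ra:=\begin{cases}N+r\bigl(\log\frac Rr+\frac43\bigr),&r\le R,\\[2pt]N+\frac32R-\frac{R^3}{6r^2},&r\ge R.\end{cases}
\end{align*}
Then
\begin{align*}
\partial_r^2a=L+\tfrac13\min\bigl\{1,\tfrac{R^3}{r^3}\bigr\},\quad\Delta a=\tfrac{2N}r+3L+3\min\bigl\{1,\tfrac Rr\bigr\},\quad\partial_r\Delta a=-\tfrac{2N+3\min\{r,R\}}{r^2}.
\end{align*}
These formulas give the stated regularity and \eqref{a bounds}. The eigenvalues $\partial_r^2a$ and $r^{-1}\partial_ra$ of $\nabla^2a$ are at least $L$. In particular, $a$ is convex.

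Integrating by parts along rays, we find
\begin{align*}
\int f\,\nabla f\cdot\nabla\Delta a\,dx&=-\frac12\int_{S^2}\int_0^\infty\bigl(2N+3\min\{r,R\}\bigr)\,\partial_r(f^2)\,dr\,d\theta\\
&=4\pi Nf(0)^2+\frac32\int_{r<R}\frac{f^2}{r^2}\,dx.
\end{align*}
(It is enough to check this for $f\in C_c^\infty$. Both sides are continuous on $H^1\cap W^{1,6}$, because $r^{-2}\in L^{6/5}+L^2$.) Consequently,
\begin{align}\label{split}
V_a(f)\ge4\pi Nf(0)^2-\frac32\|f\|_4^4+W-N\int\frac{f^4}{r}\,dx,
\end{align}
where
\begin{align*}
W:=2\int L|\nabla f|^2\,dx+\int_{r<R}\frac{f^2}{r^2}\,dx-\frac32\int Lf^4\,dx.
\end{align*}

\smallskip
\textbf{Step 2:} A lower bound for $W$. Put $\sigma:=\delta/8$ and
\begin{align*}
\chi_s(x):=\min\bigl\{1,\sigma\log_+\tfrac s{r}\bigr\},\qquad G:=\int_0^R\|\nabla(\chi_sf)\|_2^2\,\frac{ds}s.
\end{align*}
Thus $\chi_s(x)=0$ for $s\le r$ and $\chi_s(x)=1$ for $s\ge re^{1/\sigma}$. In the intermediate range, whose $\frac{ds}{s}$ measure is $1/\sigma$, we have $|\nabla\chi_s(x)|=\sigma/r$. Hence
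\begin{align}\label{averages}
\int_0^R\chi_s^2\,\frac{ds}s\le L,\qquad\int_0^R|\nabla\chi_s|^2\,\frac{ds}s\le\frac{\sigma}{r^2}\mathbf 1_{r<R},\qquad\int_0^R\chi_s^4\,\frac{ds}s\ge L-\frac1\sigma.
\end{align}
By Cauchy--Schwarz, $|\nabla(\chi_sf)|^2\le(1+2\sigma)\bigl(\chi_s^2|\nabla f|^2+\frac1{2\sigma}|\nabla\chi_s|^2f^2\bigr)$. So the first two bounds in \eqref{averages} yield
\begin{align}\label{kinetic}
2\int L|\nabla f|^2\,dx+\int_{r<R}\frac{f^2}{r^2}\,dx\ge\frac{2G}{1+2\sigma}\ge\Bigl(2-\frac\delta2\Bigr)G.
\end{align}

By Hardy's inequality, each $\chi_sf$ remains below the ground state:
\begin{align}\label{below}
\|\nabla(\chi_sf)\|_2\le(1+2\sigma)\|\nabla f\|_2\le\bigl(1-\tfrac{3\delta}4\bigr)\kappa.
\end{align}
Thus \eqref{GN} gives $\frac32\|\chi_sf\|_4^4\le(2-\frac{3\delta}2)\|\nabla(\chi_sf)\|_2^2$. Integrating in $s$ and using the third bound in \eqref{averages}, we get
\begin{align*}
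\frac32\int Lf^4\,dx\le\Bigl(2-\frac{3\delta}2\Bigr)G+\frac{12}\delta\|f\|_4^4.
\end{align*}
Subtracting this from \eqref{kinetic}, we conclude that
\begin{align}\label{gain}
W\ge\delta G-\tfrac{12}\delta\|f\|_4^4.
\end{align}

\smallskip
\textbf{Step 3:} The last term in \eqref{split}. If $s\ge Ne^{8/\delta}$, then $\chi_s=1$ on $\{r<N\}$. For such $s$, the Hardy and Sobolev inequalities and \eqref{below} give
\begin{align}\label{near}
\int_{r<N}\frac{f^4}r\,dx\le\|r^{-1}f\|_2\|\chi_sf\|_6^3\le C_0\|\nabla(\chi_sf)\|_2^2,
\end{align}
with $C_0$ depending only on $\kappa$ and the Sobolev constant. Integrate this over $Ne^{8/\delta}\le s\le R$, a range of $\frac{ds}s$ measure $C_0N/\delta$. The result is $N\int_{r<N}f^4/r\le\delta G$. As $N/r\le1$ elsewhere,
\begin{align}\label{loss}
N\int\frac{f^4}r\,dx\le\delta G+\|f\|_4^4.
\end{align}
Since $\frac32+\frac{12}\delta+1\le\frac{15}\delta$, inserting \eqref{gain} and \eqref{loss} into \eqref{split} proves \eqref{key}.
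\end{proof}

\section{The monotonicity formula}\label{S:mono}

We now use two of these weights. The first is averaged against the mass density and produces the $L^4$ norm. The second makes the gradient of the total weight point out of the obstacle.

\begin{prop}\label{P:L4}
Let $0<\delta<1$, and let $u$ be a regular solution on $I$ with $\|u(t)\|_2=1$ and $\|\nabla u(t)\|_2\le(1-\delta)\kappa$ for all $t\in I$. Then
\begin{align*}
\int_I\int_\Omega|u(t,x)|^4\,dx\,dt\le\exp\exp(C\delta^{-2}).
\end{align*}
\end{prop}

\begin{proof}
In the notation of Proposition~\ref{P:weight}, let
\begin{align*}
a:=a_N\ \text{ with }\ N:=3/\delta,\qquad b:=a_{N'}\ \text{ with }\ N':=\gamma^{-1}\|\nabla a\|_\infty.
\end{align*}
Define
\begin{align*}
\phi(t,x):=\int[a(x-y)-a(y)]\rho(t,y)\,dy+b(x)\qtq{and}\M(t):=\int_\Omega\nabla\phi\cdot p\,dx.
\end{align*}
The term $a(y)$ only serves to make the integral converge, and $\nabla\phi=\nabla a*\rho+\nabla b$. By \eqref{a bounds},
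\begin{align}\label{M bound}
|\M(t)|\le\kappa\bigl(\|\nabla a\|_\infty+\|\nabla b\|_\infty\bigr)\le\exp\exp(C\delta^{-2}).
\end{align}
It therefore suffices to prove \eqref{intro mono}.

Since $\rho(t)\in L^1\cap L^\infty$, the function $(|x|^{-1}+|x|^{-2})*\rho(t)$ is bounded. Together with \eqref{a bounds} and $0\notin\overline\Omega$, this shows that $\nabla\phi(t)\in W^{2,\infty}(\Omega)$. It also justifies the uses of Fubini's theorem below, as $\rho|v|^2\le|\nabla u|^2$. Next, $\rho\in C^1(I;L^1)$ implies $\nabla\phi\in C^1(I;L^\infty)$, and \eqref{cont} gives
\begin{align*}
\partial_t\partial_k\phi=-2\,\partial_{jk}a*(\rho v_j).
\end{align*}
Because $p\in C(I;L^1)$, it follows that $\M$ is differentiable. Its derivative is $\int\partial_t\nabla\phi\cdot p$ plus the expression in Lemma~\ref{L:virial} for the frozen weight $\phi(t)$. Writing $f:=|u(t)|$ and using that $V_\phi$ is linear in $\phi$, we obtain
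\begin{align}
\M'(t)&=\int V_a\bigl(f(\cdot+y)\bigr)\rho(y)\,dy+V_b(f)\label{main terms}\\
&\quad+2\iint\partial_{jk}a(x-y)\,[v_j(x)-v_j(y)]\,v_k(x)\,\rho(x)\rho(y)\,dx\,dy\label{velocity}\\
&\quad+2\int_\Omega\partial_{jk}b\,\rho\,v_jv_k\,dx+\int_{\partial\Omega}|\nabla u|^2\,\nabla\phi\cdot\vec n\,dS.\label{boundary}
\end{align}

Symmetrizing in $x$ and $y$ turns \eqref{velocity} into
\begin{align*}
\iint\partial_{jk}a(x-y)\,[v_j(x)-v_j(y)]\,[v_k(x)-v_k(y)]\,\rho(x)\rho(y)\,dx\,dy,
\end{align*}
which is nonnegative because $a$ is convex. The first term in \eqref{boundary} is nonnegative because $b$ is convex. So is the second, since \eqref{star} and \eqref{a bounds} give
\begin{align*}
\nabla\phi\cdot\vec n\ge\gamma N'-\|\nabla a\|_\infty=0\qtq{on}\partial\Omega.
\end{align*}
Finally, $|\nabla f|\le|\nabla u|$, so \eqref{key} applies to $f$ and to all its translates. Using it for both terms in \eqref{main terms}, and recalling that $\int\rho=1$, we arrive at
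\[
\M'(t)\ge4\pi N\int f(y)^2\rho(y)\,dy-\frac{30}\delta\|f\|_4^4=\frac{12\pi-30}{\delta}\|u(t)\|_4^4\ge\|u(t)\|_4^4.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Uniqueness was shown in Lemma~\ref{L:stab}. We may assume $u_0\ne0$. Our constants are unaffected by dilations of $\Omega$, so by \eqref{scaling} we may also assume $M(u_0)=1$. By \eqref{km} and \eqref{cubic} we have $E(u_0)\ge0$. Thus \eqref{em} allows us to define $\delta\in(0,\frac12]$ by
\begin{align*}
E(u_0)M(u_0)=(1-4\delta^2)E(Q)M(Q).
\end{align*}

\textbf{Step 1:} Spacetime bounds for regular approximations. Let
\begin{align*}
u_{0,m}:=c_m\mathbf 1_{[0,m]}(-\ld)u_0\in\D,
\end{align*}
where $c_m\to1$ is chosen so that $M(u_{0,m})=1$. Then $u_{0,m}\to u_0$ in $H^1_0(\Omega)$. We keep only those $m$ that are large enough for $u_{0,m}$ to satisfy the hypotheses of Lemma~\ref{L:trap}. By Lemmas~\ref{L:reg} and~\ref{L:trap}, the corresponding regular solutions $u_m$ are global, with $\|\nabla u_m(t)\|_2\le(1-\delta)\kappa$. In particular, $\|u_m(t)\|_r\lesssim1$ for $2\le r\le6$. Proposition~\ref{P:L4} now gives
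\begin{align}\label{forcing}
\bigl\||u_m|^2u_m\bigr\|_{L^{8/5}_tL^{4/3}_x}^{8/5}=\int_\R\|u_m(t)\|_4^{24/5}\,dt\lesssim\int_\R\|u_m(t)\|_4^4\,dt\le\exp\exp(C\delta^{-2}).
\end{align}
Apply Theorem~\ref{T:Str} with $(q,r)=(\frac{20}9,5)$ and $(\tilde q,\tilde r)=(\frac83,4)$. After increasing $C$, we get
\begin{align}\label{L5}
\int_\R\|u_m(t)\|_5^5\,dt\lesssim\int_\R\|u_m(t)\|_5^{20/9}\,dt\le\exp\exp(C\delta^{-2}).
\end{align}

\textbf{Step 2:} Passage to the limit. By \eqref{L5}, Lemma~\ref{L:stab} applies on $I=\R$, uniformly in $m$. So $(u_m)$ is Cauchy in $L^\infty_tL^2_x(\R\times\Omega)$. Moreover, $\|T_hu_{0,m}\|_2\le c_m\|T_hu_0\|_2$ and $\|T_hu_m(t)\|_2\le2$. Hence \eqref{incr} shows that, for a suitable constant $C_\delta$, every $u_m(t)$ belongs to
\begin{gather*}
\K:=\bigl\{g\in L^2(\Omega):\|T_hg\|_2\le\omega(h)\text{ for all }h>0\bigr\},\\
\text{where}\quad\omega(h):=C_\delta\min\bigl\{1,\|T_hu_0\|_2+h\bigr\}.
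\end{gather*}
The set $\K$ is closed in $L^2$ and invariant under $e^{it\ld}$. By \eqref{H1 by increments} we have $\int_0^\infty\omega(h)^2h^{-2}\,dh<\infty$, so $\K\subset H^1_0(\Omega)$, and
\begin{align}\label{upgrade}
\|\nabla(g-\tilde g)\|_2^2\le\frac4\pi\int_0^\infty\min\bigl\{\omega(h),\|g-\tilde g\|_2\bigr\}^2\,\frac{dh}{h^2}\qtq{for}g,\tilde g\in\K.
\end{align}
By dominated convergence, the right-hand side tends to zero with $\|g-\tilde g\|_2$.

It follows that $u_m(t)$ converges in $H^1_0(\Omega)$, uniformly for $t\in\R$. The limit $u$ lies in $C(\R;H^1_0(\Omega))$ and takes values in $\K$. It solves \eqref{nls}, because $g\mapsto|g|^2g$ is Lipschitz from bounded subsets of $H^1_0$ to $L^2$. By Fatou's lemma, $u$ inherits \eqref{forcing} and \eqref{L5}. In view of the definition of $\delta$, this proves \eqref{STB}.

\smallskip
\textbf{Step 3:} Scattering. By Theorem~\ref{T:Str} and \eqref{forcing},
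\begin{align*}
\|e^{-it\ld}u(t)-e^{-is\ld}u(s)\|_2\lesssim\bigl\||u|^2u\bigr\|_{L^{8/5}_tL^{4/3}_x([s,t]\times\Omega)}\to0
\end{align*}
as $s,t\to+\infty$ and as $s,t\to-\infty$. Since $e^{-it\ld}u(t)\in\K$, estimate \eqref{upgrade} shows that the same holds in $H^1_0(\Omega)$. Therefore the limits $u_\pm:=\lim_{t\to\pm\infty}e^{-it\ld}u(t)$ exist in $H^1_0(\Omega)$. As $e^{it\ld}$ is unitary on this space, the theorem is proved.\qed

\end{document}
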